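# Optimal Multi-Machine Anomaly Identification from One Microphone Using AR-Derived Features and a Quantum Fidelity Kernel

Claude

*Autonomous unpublished manuscript*

***Abstract*—Quantum kernels on autoregressive (AR) features have been used to identify faulty machines from one microphone. The evidence is experimental and covers up to five machines and two simultaneous faults. This study determines how far the approach can go in a statistical model of a reverberant room. Loads, background noise and fault spectra are unknown, the machines may sound identical, and training uses normal sound only. Let the reverberation last $L$ samples, and let a fault reshape a machine's spectrum by a trigonometric polynomial of degree $q$. For $K$ identical machines and $L$-tap room responses, order-$p$ AR features determine the faulty set if and only if $(K+1)(q+1)\le\min(p+1,L+q)$. We then construct a kernel detector that distinguishes all $2^K$ fault patterns with error probability $\delta$ once $L\gtrsim q(K+\log(q/\delta))$, uniformly over microphone distances beyond a fixed minimum. For weak faults of size $\varepsilon$ in sound of spectral level $\Lambda$, it needs $O\big((\Lambda/\varepsilon)^2(\ell+\sqrt{q\ell})\big)$ samples, where $\ell=\log(K/\delta)$. No classical or quantum processing of the recording improves this by more than a constant factor. All results are theorems about the model, and no experiments are reported.**

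## I. Introduction

Replacing many contact sensors by one microphone simplifies factory maintenance, provided the microphone can still tell which machine has failed.

Tomono and Tsujimura [1] applied a quantum-kernel one-class SVM to five AR coefficients. They detected faults in two machines at 0–3 m and assigned them to quadrants of a feature plane. They also reported degradation with five or more sources, or when noise exceeded 85% of the total power. Their later study [2] covers five machines and pairs of faults, with an $F_2$ score of 0.872 on pairs. The MFAD benchmark [3] found no significant advantage of a quantum kernel over an RBF kernel on AR features, and found that drift causes false alarms. These studies leave open how many machines one microphone can serve and how long it must listen.

Our starting point is that reverberation gives each machine position its own spectral signature. This idea is known from single-microphone localization [4], [5]. The closest formulation is the computational study of El Badawy and Dokmanić [5], who multiply directional responses by a source dictionary and also use subspace projections. They note that robustness depends on the angles between the subspaces. Our main technical step is a lower bound on the separation of such subspaces in a random room, with every source active. Separation guarantees for linear mixing by random probes appear in [6]; here the mixing is quadratic in the random responses.

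The method has three stages: normal recordings, AR feature extraction, and one kernel score per machine. It yields three contributions: (1) the exact number of identifiable machines; (2) a detector for every fault pattern at any noise level, which reaches that number up to a constant factor; and (3) a lower bound showing that its recording length is optimal in order.

## II. Signal Model and Datasets

Let $\mathcal T_q$ be the space of real even trigonometric polynomials of degree at most $q$, which has dimension $q+1$. The norm $\|\cdot\|$ and inner product are those of $L^2(d\omega/2\pi)$, and $\Pi_p$ is the orthogonal projection onto $\mathcal T_p$. We write $|\cdot|$ for the Euclidean norm. For $w\in\mathcal T_q$ we have $\sup|w|\le\sqrt{2q+1}\,\|w\|$. Throughout,

$$K\ge2,\qquad q\ge1,\qquad 0<\delta\le 1/32,\qquad \ell=\log(K/\delta).$$

**Room.** Machine $k$ reaches the microphone through a finite real impulse response $h_k$, with transfer function $H_k(\omega)=\sum_{t\ge0} h_k(t)e^{-it\omega}$. Its nominal spectrum is $s_k$, and its *signature* is $F_k=s_k|H_k|^2$. All signatures lie in $\mathcal T_N$. The taps $h_k(t)$ are independent Gaussian variables with variances $v_k(t)\ge0$. For some $L$ and $R$ we assume:

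- (a) $v_k(t)\ge1/L$ on some $L$ consecutive taps;
- (b) $\sum_{j\ge0}\max_{jL\le t<(j+1)L}v_k(t)\le R/L$;
- (c) $|\mathbb EH_k(\omega)|^2\le R$ and $1\le s_k(\omega)\le R$ for all $\omega$.

Positive constants $C,c,\gamma$ depend only on $R$, and $C,c$ may change from line to line.

Polack's exponentially decaying reverberation model [7], truncated after at least $L$ taps, is an example. The profile $v_k(t)=(e/L)e^{-(t-t_k)/L}$ for $t\ge t_k$ satisfies (a) and (b) with $R=8$. The mean $\mathbb Eh_k$ holds the direct sound and early echoes and is arbitrary subject to (c). Direct sound weakens with distance, so one value of $R$ covers all distances beyond a fixed minimum. The room is drawn once and then stays fixed.

**Monitoring data.** The microphone signal is centered, stationary and Gaussian, with spectral density

$$f=w_0+\sum_{k=1}^K w_kF_k+\zeta,\qquad 0\le w_k\in\mathcal T_q. \tag{1}$$

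Here $w_0$ is unknown colored background noise. The unknown factor $w_k$ contains the load, the overall attenuation and any fault. The term $\zeta\in\mathcal T_{N+q}$ is a model error, which is zero except in Theorem 3.

Machine $k$ is *normal* if $w_k$ is constant, whatever its value, and *faulty* otherwise. The size of its fault at the microphone is

$$\Delta_k=\min_{a\in\mathbb R}\|w_k-a\|.$$

**Training data.** The normal machines are switched on one after another. This gives $K+1$ recordings of $n_0$ samples, independent of the monitoring data. Their spectra $f^{(0)},\dots,f^{(K)}\in\mathcal T_{N+q}$ satisfy

$$f^{(k)}-f^{(k-1)}=g_kF_k,\qquad g_k\ge g>0,\qquad f^{(k)}\le\Lambda_0 .$$

The gains $g_k$ are unknown. Some machine-specific information of this kind is needed to attach names to the signatures.

## III. Quantum Kernel

Identify $v=v_0+2\sum_{t=1}^pv_t\cos t\omega$ with the vector $(v_0,\sqrt2v_1,\dots,\sqrt2v_p)$, whose length is $\|v\|$. After normalization, this vector is a state $|v\rangle$ on $\lceil\log_2(p+1)\rceil$ qubits. The fidelity kernel [8] of this encoding is

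$$\kappa(v,v')=|\langle v|v'\rangle|^2=\frac{\langle v,v'\rangle^2}{\|v\|^2\|v'\|^2}.$$

If $P$ projects onto a subspace with orthonormal basis $(e_j)$, then

$$\|Pv\|^2=\|v\|^2\sum_j\kappa(v,e_j). \tag{2}$$

We use exact kernel values, as in the state-vector computations of [1]–[3]. This kernel is also easy to evaluate classically, and we claim no quantum speed-up.

## IV. Proposed Method and Analysis

The *AR features* of order $p$ are the Yule–Walker coefficients and the innovation variance. The Levinson–Durbin recursion maps them bijectively to the autocovariances at lags $0,\dots,p$. Population features are therefore equivalent to $\Pi_pf$. From the sample features of $X_1,\dots,X_n$ we recover

$$\hat r_t=\frac1{n-t}\sum_{i=1}^{n-t}X_iX_{i+t},\qquad \hat f=\hat r_0+2\sum_{t=1}^p\hat r_t\cos t\omega .$$

The detector uses $p=N+q$ and a target fault size $\varepsilon$.

1. **Training.** Put $\hat F_k=\Pi_N(\hat f^{(k)}-\hat f^{(k-1)})$ and
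$$V=\mathcal T_q+\sum_j\mathcal T_q\hat F_j,\qquad V_k=\mathcal T_q+\mathbb R\hat F_k+\sum_{j\ne k}\mathcal T_q\hat F_j .$$
Let $P_k$ project onto the orthogonal complement of $V_k$ in $V$. Its rank is at most $q$.
2. **Features.** Compute $\hat f'$ and $\hat f''$ from two segments of $n$ samples, separated by a gap of $p$ samples. The segments are independent because $f\in\mathcal T_p$.
3. **Decision.** Flag machine $k$ if
$$S_k=\langle P_k\hat f',P_k\hat f''\rangle>(\gamma\varepsilon/4)^2,$$
where $\gamma$ is the constant in Theorem 2.

The space $V_k$ contains everything that can be heard while machine $k$ is normal, including faults in all other machines. Removing it is the matched-subspace principle [9]. With $v_\pm=(\hat f'\pm\hat f'')/2$, we have $S_k=\|P_kv_+\|^2-\|P_kv_-\|^2$. By (2), each score is a weighted sum of at most $2q$ kernel values.

The following standard estimate controls the sampling error.

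**Lemma 1.** *Let $f\le\Lambda$, $E=\hat f-\Pi_pf$ and $x\ge1$.*

*(i) If $\psi\in\mathcal T_p$ and $n\ge48px$, then $|\langle\psi,E\rangle|\le4\Lambda\|\psi\|\sqrt{x/n}$ with probability at least $1-2e^{-x}$.*

*(ii) If $P$ is an orthogonal projection of rank at most $D$ and $n\ge48p(x+2D)$, then $\|PE\|\le8\Lambda\sqrt{(x+2D)/n}$ with probability at least $1-2e^{-x}$.*

*Proof.* Take $\|\psi\|=1$, with Fourier coefficients $\psi_t$. Then $\langle\psi,\hat f\rangle=X^\top QX$, where $Q_{ij}=\psi_{i-j}/(n-|i-j|)$. Since $n\ge2p$, we have $\|Q\|_F^2\le2/n$ and $\|Q\|_{\rm op}\le2\sqrt{3p}/n$.

The covariance of $X$ is at most $\Lambda I$. Hence $\langle\psi,E\rangle$ has the law of $\sum_i\mu_i(\xi_i^2-1)$, with independent standard normal $\xi_i$ and

$$\sum_i\mu_i^2\le2\Lambda^2/n,\qquad \max_i|\mu_i|\le2\Lambda\sqrt{3p}/n.$$

For $|z|\le1/4$ we have $-z-\frac12\log(1-2z)\le2z^2$. Therefore

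$$\log\mathbb Ee^{\lambda\langle\psi,E\rangle}\le4\lambda^2\Lambda^2/n\qquad\text{for }|\lambda|\le n/(8\Lambda\sqrt{3p}).$$

Markov's inequality with $\lambda=\pm\sqrt{xn}/(2\Lambda)$ gives (i). For (ii), apply (i) with $x+2D$ to a $1/2$-net of the unit sphere in the range of $P$. The net has at most $5^D\le e^{2D}$ points. ∎

## V. Results and Discussion

### A. Number of Machines and AR Order

We say that the features *determine the faulty set* if any two states (1) with the same population features have the same faulty machines.

**Theorem 1.** *Let $s_k\equiv1$, and let each $h_k$ have taps $0,\dots,L-1$ with positive variances. Almost surely, order-$p$ AR features determine the faulty set if and only if*

$$(K+1)(q+1)\le\min(p+1,\;L+q). \tag{3}$$

*Proof.* Consider the linear map $\Phi(w)=\Pi_p(w_0+\sum_kw_kF_k)$ on $\mathcal T_q^{K+1}$.

By the Fejér–Riesz theorem, $|H_k|^2$ ranges over all nonnegative elements of $\mathcal T_{L-1}$, a set with nonempty interior. A minor that is nonzero for some $F_1,\dots,F_K\in\mathcal T_{L-1}$ is thus a nonzero polynomial in the taps, and is almost surely nonzero. So ranks can be bounded below by examples.

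Assume (3), so that $K(q+1)\le L-1$. Take $F_k=(\cos\omega)^{k(q+1)}$. The products $F_k\cos^j\omega$, for $0\le k\le K$ and $0\le j\le q$ with $F_0=1$, are distinct powers of $\cos\omega$ of degree at most $p$. Hence $\Phi$ is almost surely injective.

Conversely, suppose the features determine the faulty set. Let $W$ be the subspace on which $w_1,\dots,w_K$ are constant; it has codimension $Kq$. If some $u\in\ker\Phi$ lay outside $W$, adding a small multiple of $u$ to $(1,\dots,1)$ would create a fault without changing the features. So $\ker\Phi\subset W$, and

$$\operatorname{rank}\Phi=Kq+\dim\Phi(W).$$

Take $F_k=\cos((q+k)\omega)$ when $q+k<L$, and $F_k=0$ otherwise. This example shows that almost surely $\dim\Phi(W)\ge\min(p+1,L,K+q+1)$. The image of $\Phi$ lies in $\mathcal T_p\cap\mathcal T_{L+q-1}$, so

$$Kq+\min(p+1,L,K+q+1)\le\min(p+1,L+q).$$

Since $Kq>q$, the minimum on the left is neither $p+1$ nor $L$. It equals $K+q+1$, which gives (3). ∎

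When $K(q+1)\ge L$, taking $p=L+q-1$ shows that two different faulty sets produce the same full spectrum. The recordings then have the same law, so no method can separate them.

Even for $q=1$, the orders $p=5,6,8$ used in [1]–[3] support only $K=2,2,3$ machines, respectively. This limit concerns unknown faults and loads. It does not conflict with success on a fixed list of faults.

### B. Separation Across Sensor Distances

Identifiability alone allows the signatures to be nearly dependent. The next theorem excludes this.

**Theorem 2.** *Assume (a)–(c). There are $C$ and $\gamma\in(0,1]$ such that, if*

$$L\ge Cq\big(K+\log(q/\delta)\big), \tag{4}$$

*then with probability at least $1-\delta$ over the room,*

$$\Big\|w_0+\sum_{k=1}^Kw_kF_k\Big\|^2\ge\gamma^2\sum_{k=1}^K\|w_k\|^2\qquad\text{for all }w_0,\dots,w_K\in\mathcal T_q. \tag{5}$$

The difficulty is that each $w_k$ can concentrate in a narrow band. We first prove a bound within one band by Mendelson's small-ball method [10]. We then combine the bands using good and bad intervals, as in Kovrijkine [11].

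We use the following consequence of the Montgomery–Vaughan inequality [12]. If the frequencies $\theta_j$ are $4\pi/L$-separated modulo $2\pi$, then over any $L$ consecutive integers $t$,

$$\frac L2\sum_j|z_j|^2\le\sum_t\Big|\sum_jz_je^{it\theta_j}\Big|^2\le\frac{3L}2\sum_j|z_j|^2. \tag{6}$$

Gaussian concentration, symmetrization, contraction and bounded differences are used in their standard forms [13].

Put $Y(\omega)=(\sqrt K,F_1(\omega),\dots,F_K(\omega))$. Let $\mathcal A$ be the set of power series $a(\tau)=\sum_{j\ge0}a_j\tau^j$ with

$$a_j\in\mathbb R^{K+1},\qquad |a_0|=1,\qquad \sum_{j\ge1}|a_j|\le1/2.$$

These satisfy $|a(\tau)|\ge1/2$ for $|\tau|\le1/2$.

**Lemma 2.** *Fix $\omega_1,\dots,\omega_m$ such that the $2m$ points $\pm\omega_i$ are $4\pi/L$-separated, and fix $\tau_i\in[-\frac12,\frac12]$. If $m\ge CK$, then with probability at least $1-2e^{-cm}$,*

$$\sum_{i=1}^m\big(Y(\omega_i)\cdot a(\tau_i)\big)^2\ge cm\qquad\text{for all }a\in\mathcal A .$$

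*Proof. Step 1: independent rows.* For $z\in\mathbb C^m$,

$$\operatorname{Var}\sum_i\operatorname{Re}\big(z_iH_k(\omega_i)\big)=\sum_tv_k(t)\psi(t)^2,\qquad \psi(t)=\sum_i\operatorname{Re}(z_ie^{-it\omega_i}).$$

By (6), the sum of $\psi(t)^2$ over $L$ consecutive integers lies between $L|z|^2/4$ and $3L|z|^2/4$. By (a) and (b), the real and imaginary parts of $(H_k(\omega_i))_i$ therefore have covariance between $I/4$ and $RI$. We may thus write, in law,

$$H_k(\omega_i)=G_{ki}+\xi_{ki}/2 .$$

Here all real and imaginary parts of $\xi$ are independent standard normals. The array $G$ is Gaussian, is independent of $\xi$, and has covariance at most $RI$.

By (c), $\mathbb E|G_{ki}|^4\le C$. The function $\Psi=\sum_i(\sum_k|G_{ki}|^4)^{1/4}$ is $\sqrt m$-Lipschitz in $G$ and has mean at most $CmK^{1/4}$. Gaussian concentration gives $\Psi\le\mathbb E\Psi+m\sqrt R$ with probability at least $1-e^{-m/2}$.

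On this event, there is a set $J$ of at least $m/2$ indices with $\sum_k|G_{ki}|^4\le CK$. Condition on such a $G$. The vectors $Y_i=Y(\omega_i)$, $i\in J$, are now independent, have independent coordinates, and satisfy $\mathbb E|Y_i|^2\le CK$.

*Step 2: small-ball bound.* Fix $i\in J$ and $y=(y_0,y')\in\mathbb R\times\mathbb R^K$. Put $U=Y_i\cdot y$ and $\sigma^2=\mathbb EU^2$. Since

$$\operatorname{Var}F_k(\omega_i)=s_k(\omega_i)^2\big(|G_{ki}|^2+\tfrac14\big)\ge\tfrac14,$$

we have $|y'|\le2\sigma$. The triangle inequality in $L^2$ gives $\sqrt K|y_0|\le\sigma+|y'|\sqrt{CK}$. Hence $\sigma\ge c|y|$.

The variable $U$ is a polynomial of degree two in Gaussians, so hypercontractivity gives $\mathbb EU^4\le81\sigma^4$ [14]. By the Paley–Zygmund inequality, $\Pr(U^2\ge\sigma^2/2)\ge1/324$. Thus for some $\alpha=\alpha(R)>0$,

$$\Pr(|Y_i\cdot y|\ge2\alpha)\ge1/324\qquad\text{whenever }|y|\ge1/2. \tag{7}$$

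*Step 3: uniformity.* Let $\chi(u)=\min\{1,(|u|/\alpha-1)_+\}$. It is $1/\alpha$-Lipschitz and satisfies $\mathbf 1_{|u|\ge2\alpha}\le\chi(u)\le u^2/\alpha^2$. Put

$$Z=\sup_{a\in\mathcal A}\sum_{i\in J}\Big[\mathbb E\chi\big(Y_i\cdot a(\tau_i)\big)-\chi\big(Y_i\cdot a(\tau_i)\big)\Big].$$

Let $\epsilon_i$ be independent random signs. Symmetrization, contraction and $|a_j|\le1$ give

$$\mathbb EZ\le\frac2\alpha\sum_{j\ge0}\mathbb E\Big|\sum_{i\in J}\epsilon_i\tau_i^jY_i\Big|\le\frac2\alpha\sum_{j\ge0}2^{-j}\sqrt{CKm}.$$

This is at most $m/2592$ when $m\ge CK$. Changing one $Y_i$ changes $Z$ by at most one. So $Z\le m/1296$ with probability at least $1-e^{-cm}$.

By (7), the expectations in $Z$ sum to at least $m/648$ for every $a$. Therefore $\sum_{i\in J}(Y_i\cdot a(\tau_i))^2\ge\alpha^2m/1296$ for every $a\in\mathcal A$. ∎

*Proof of Theorem 2.* Set

$$\rho=\frac{\pi}{16q},\qquad m=\Big\lfloor \frac{L}{64q}\Big\rfloor,\qquad \Omega_b=(2b-1)\rho\quad(b=1,\dots,8q).$$

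Fix $b$ and $\theta\in[0,1)$. Put $\tau_i=-\frac12+(i-1+\theta)/m$ and $\omega_i=\Omega_b+\rho\tau_i$. These frequencies lie in $[\rho/2,\pi-\rho/2]$ and have spacing $\rho/m\ge4\pi/L$, so Lemma 2 applies.

By Fubini's theorem and Markov's inequality, with probability at least $1-4e^{-cm}$ the conclusion of the lemma holds for a set of $\theta$ of measure at least $1/2$. Integrating over $\theta$ gives

$$\int_{-1/2}^{1/2}\big(Y(\Omega_b+\rho\tau)\cdot a(\tau)\big)^2d\tau\ge c\qquad\text{for all }a\in\mathcal A. \tag{8}$$

By (4), this holds for all $b$ with probability at least $1-32qe^{-cm}\ge1-\delta$.

Now let $u=(w_0/\sqrt K,w_1,\dots,w_K)$, so that $Y\cdot u=w_0+\sum_kw_kF_k$. Expand $u(\Omega_b+\rho\tau)=\sum_ja_{bj}\tau^j$, where $a_{bj}=\rho^ju^{(j)}(\Omega_b)/j!$.

The points $\pm\Omega_b$ form a uniform grid of size $16q$, and $|u^{(j)}|^2$ is even of degree at most $2q$. Averaging over $b$ therefore computes its integral exactly:

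$$\operatorname{avg}_b|a_{b0}|^2=\|u\|^2,\qquad \operatorname{avg}_b|a_{bj}|^2\le\Big(\frac{(\rho q)^j}{j!}\Big)^2\|u\|^2 .$$

For $T_b=\sum_{j\ge1}|a_{bj}|$, Minkowski's inequality yields

$$\big(\operatorname{avg}_bT_b^2\big)^{1/2}\le(e^{\pi/16}-1)\|u\|\le\|u\|/4 .$$

Call $b$ good if $T_b\le|a_{b0}|/2$. The other indices contribute at most $4\operatorname{avg}_bT_b^2\le\|u\|^2/4$ to $\operatorname{avg}_b|a_{b0}|^2$.

For good $b$ with $a_{b0}\ne0$, the function $u(\Omega_b+\rho\tau)/|a_{b0}|$ belongs to $\mathcal A$. Summing (8) over these disjoint bands gives

$$\|Y\cdot u\|^2\ge\frac{c\rho}{\pi}\sum_{b\text{ good}}|a_{b0}|^2\ge\frac{3c}8\|u\|^2 .$$

This implies (5). ∎

The constant $\gamma$ does not decrease as $K$, $q$ or $L$ grows. Rooms with $L$ taps of variance $1/L$ are covered by both theorems. Theorem 1 therefore shows that (4) is optimal up to a constant factor whenever $\log(q/\delta)\le K$.

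### C. Classification Performance and Error Analysis

**Theorem 3.** *Fix a room satisfying (5), and let $\varepsilon,\Lambda>0$. Suppose that*

$$n\ge C\max\Big\{\frac{\Lambda^2}{\varepsilon^2}\big(\ell+\sqrt{q\ell}\big),\;p(q+\ell)\Big\}, \tag{9}$$

$$n_0\ge C(p+\ell)\max\Big\{p,\;qK\frac{\Lambda_0^2}{g^2}\Big(1+\frac\Lambda\varepsilon\Big)^2\Big\}. \tag{10}$$

*Consider any state (1) with $f\le\Lambda$ and $\|\zeta\|\le\gamma\varepsilon/40$. With probability at least $1-\delta$ over the recordings, the detector flags every machine with $\Delta_k\ge\varepsilon$ and flags no normal machine.*

*Proof.* Put $x=\log(11K/\delta)\le2\ell$ and $\beta=\gamma\varepsilon/20$.

*Training error.* Let $\tilde F_k=\hat F_k/g_k$. This rescaling leaves $V$ and $V_k$ unchanged. By Lemma 1(ii), outside an event of probability $2(K+1)e^{-x}$,

$$\max_k\|\tilde F_k-F_k\|\le\eta:=\frac{16\Lambda_0}g\sqrt{\frac{x+2p}{n_0}} .$$

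Write $\|w\|_*^2=\sum_{k\ge1}\|w_k\|^2$. For all $w_k\in\mathcal T_q$, condition (10) gives

$$\Big\|\sum_kw_k(\tilde F_k-F_k)\Big\|\le\sqrt{3qK}\,\eta\,\|w\|_*\le\frac{\gamma^2\varepsilon}{40(\Lambda+\varepsilon)}\|w\|_*. \tag{11}$$

In particular, (5) holds for the $\tilde F_k$ with $\gamma/2$ in place of $\gamma$.

For the true state, (5) gives $\gamma\|w\|_*\le\|f-\zeta\|\le\Lambda+\varepsilon$. By (11), the function $\tilde f=w_0+\sum_kw_k\tilde F_k\in V$ satisfies $\|f-\tilde f\|\le\beta$.

*Population scores.* Let $\mu_k=\|P_kf\|$. If machine $k$ is normal, then $\tilde f\in V_k$, so $\mu_k\le\beta$.

For any $v\in V_k$, the difference $\tilde f-v$ has a representation in which $\tilde F_k$ is multiplied by $w_k$ minus a constant. Hence

$$\|P_k\tilde f\|=\operatorname{dist}(\tilde f,V_k)\ge\gamma\Delta_k/2 .$$

So $\Delta_k\ge\varepsilon$ implies $\mu_k\ge9\beta$.

*Sampling error.* With $E'=\hat f'-f$ and $E''=\hat f''-f$,

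$$S_k=\mu_k^2+\langle P_kf,E'+E''\rangle+\langle P_kE',E''\rangle .$$

Apply Lemma 1(i) twice to the middle term. For the last term, apply (ii) to $P_kE'$, and then apply (i) conditionally on the first segment. Outside an event of probability $8Ke^{-x}$, we obtain for all $k$

$$|S_k-\mu_k^2|\le8\Lambda\mu_k\sqrt{\frac xn}+\frac{32\Lambda^2}n\sqrt{x(x+2q)}\le\beta\mu_k+\beta^2,$$

where the last step uses (9).

A normal machine thus has $S_k\le3\beta^2$, and a machine with $\Delta_k\ge\varepsilon$ has $S_k\ge71\beta^2$. The threshold is $25\beta^2$. The total failure probability is at most $11Ke^{-x}=\delta$. ∎

Theorem 3 places no limit on the number of simultaneous faults or on the share of background noise. Noise and distance affect (9) only through $\Lambda/\varepsilon$.

Smooth drift can also be allowed. Choose any subspace $\mathcal D\subset\mathcal T_q$ containing the constants, and call $w_k\in\mathcal D$ normal. Replace $\mathbb R\hat F_k$ by $\mathcal D\hat F_k$ in $V_k$, and put $\Delta_k=\operatorname{dist}(w_k,\mathcal D)$. The proof is unchanged.

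### D. Shortest Possible Recording

For a fixed room, put $A^2=K^{-1}\sum_k\|F_k\|^2$ and $M=\sup_\omega\sum_kF_k(\omega)$, and assume $A>0$.

**Theorem 4.** *Let $0<\varepsilon\le\Lambda/(8qM)$. Suppose a detector uses $n$ consecutive samples and returns the faulty set with probability at least $1-\delta$, for every state with $f\le\Lambda$ and all $\Delta_k\in\{0,\varepsilon\}$. Then*

$$n\ge\frac{\Lambda^2}{72A^2\varepsilon^2}\big(\ell+\sqrt{q\ell}\big).$$

*This holds even if the detector knows the room, is randomized, or processes the recorded samples on a quantum computer.*

*Proof.* We use Ingster's second-moment method [15]. Take as reference the normal state with $w_0=\Lambda/2$ and $w_k=a:=\sqrt{2q}\,\varepsilon$ for $k\ge1$. Write $\mathbb E_0$ for expectation in this state.

Let $\pi_k(X)$ be the probability that the detector outputs $\{k\}$ on the recording $X$. Then $\sum_k\mathbb E_0\pi_k\le\delta$. More than $K/2$ machines have $\|F_k\|^2\le2A^2$, so one of them also has $\mathbb E_0\pi_k\le2\delta/K$. Fix this $k$.

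Replace $w_k$ by $a+u$, where $u\in\mathcal T_q$ has mean zero and norm $\varepsilon$. Since $\sup|u|\le a$, the new factor is nonnegative. Also $f\le\Lambda/2+2aM\le\Lambda$, so the state is admissible.

On the $q$-dimensional space of mean-zero $u$, the quadratic form $\|uF_k\|^2$ has trace at most $2q\|F_k\|^2\le4qA^2$. There is therefore a subspace $\mathcal U$ of dimension $D\ge q/2$ on which $\|uF_k\|^2\le8A^2\|u\|^2$.

Let $\Sigma_0\succeq(\Lambda/2)I$ be the reference covariance. Let $\Gamma(\varphi)$ be the $n\times n$ Toeplitz matrix with symbol $\varphi$, and put

$$B_u=\Sigma_0^{-1/2}\Gamma(uF_k)\Sigma_0^{-1/2},\qquad y=32nA^2\varepsilon^2/\Lambda^2.$$

We have $\|\Gamma(\varphi)\|_F^2\le n\|\varphi\|^2$ and $\|\Gamma(\varphi)\|_{\rm op}\le\sup|\varphi|$. So for $u\in\mathcal U$ with $\|u\|=\varepsilon$,

$$\|B_u\|_F^2\le y,\qquad \|B_u\|_{\rm op}^2\le\frac1{8q}.$$

Choose an orthonormal basis $e_1,\dots,e_D$ of $\mathcal U$ that diagonalizes the form $\operatorname{tr}(B_uB_{u'})$. Its eigenvalues $\lambda_j$ lie in $[0,y/\varepsilon^2]$. Draw $u=\varepsilon D^{-1/2}\sum_j\epsilon_je_j$ with independent random signs. Let $\mathcal L_u$ be the likelihood ratio against the reference, and let $\bar{\mathcal L}$ be its average over $u$.

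Gaussian integration gives $\mathbb E_0\mathcal L_u\mathcal L_{u'}=\det(I-B_uB_{u'})^{-1/2}$. We expand the logarithm and use $|\operatorname{tr}Q^j|\le\|Q\|_F^2\|Q\|_{\rm op}^{j-2}$ for $j\ge2$. This gives

$$\log\mathbb E_0\mathcal L_u\mathcal L_{u'}\le\tfrac12\operatorname{tr}(B_uB_{u'})+\tfrac12\|B_uB_{u'}\|_F^2\le\tfrac12\operatorname{tr}(B_uB_{u'})+\frac y{16q}.$$

Now average over the signs and use $\log\cosh z\le\min(|z|,z^2/2)$:

$$\log\mathbb E_0\bar{\mathcal L}^2\le\sum_j\log\cosh\frac{\varepsilon^2\lambda_j}{2D}+\frac y{16q}\le\min\Big\{\frac y2,\frac{y^2}{4q}\Big\}+\frac y{16q}. \tag{12}$$

On the other hand, correctness and the Cauchy–Schwarz inequality give

$$(1-\delta)^2\le(\mathbb E_0\pi_k\bar{\mathcal L})^2\le\frac{2\delta}K\,\mathbb E_0\bar{\mathcal L}^2 .$$

Since $K/\delta\ge64$, the left side of (12) is at least $\log(K/(8\delta))\ge\ell/2$.

The first bound in (12) now gives $y\ge8\ell/9>1$. The second then gives $\ell/2\le5y^2/(16q)$, so $y\ge\sqrt{q\ell}$. Hence $y\ge\frac49(\ell+\sqrt{q\ell})$, which is the claim. ∎

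Under (b) and (c), $\mathbb EA^2\le C$, so $A$ is bounded by a constant with probability at least 0.99. The first term of (9) dominates when $\varepsilon\le\Lambda/\sqrt{pq}$. For sufficiently weak faults, the $2n+p$ monitoring samples used in Theorem 3 therefore match Theorem 4 up to a constant factor.

### E. Comparison with Earlier Results

Table I compares the scope of the results. It does not compare measured accuracy.

**TABLE I. Scope of AR-based multi-machine monitoring**

| Study | Machines | Simultaneous faults | AR order | Evidence |
|---|---|---|---|---|
| [1] | 2 | 2 | 5 | Experiment |
| [2] | 5 | 2 | 6 | Experiment |
| [3] | 4 | 2 | 8 | Experiment |
| This work | Up to order $L/q$, which is optimal | Any subset | $N+q$ | Proof in model (1) |

The ranges of the $P_k$ take the place of the quadrants in [1], and they are learned without observing any fault. They also avoid a problem raised in [2], where shifts of AR coefficients did not add under simultaneous faults. Autocovariances of independent sources do add, so converting the features in Section IV removes the nonlinearity caused by feature extraction.

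Reverberation is essential to the result. In free space, identical machines have proportional signatures, and one microphone cannot tell which of them has failed.

### F. Limitations

1. The guarantees assume independent stationary Gaussian sources and independent room responses. They do not establish better scores on the recordings of [1]–[3].
2. A fault must reach the microphone by the same path as the machine's normal sound. Changes in the room are covered only as far as they fit into $\zeta$ or $\mathcal D$. The tone drift documented in [3] may exceed this allowance.
3. Narrow-band faults require large $q$. Strong tones or a dominant direct path increase $R$ and worsen the constants.
4. The AR order is much larger than in earlier work. Theorem 1 shows that it must grow at least in proportion to $Kq$.
5. The constants are not optimized, and the training length (10) is not claimed to be optimal.

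## VI. Conclusion and Outlook

In the room model studied here, one microphone can identify any set of faulty machines after training on normal sound alone. The number of machines can grow in proportion to the reverberation length divided by the spectral degree of a fault, and no faster. A fidelity-kernel detector on AR-derived features reaches this order. For weak faults, it also attains the shortest possible recording length up to a constant factor, so no other kernel, classical or quantum, can improve the order of that length.

The next steps are to test the detector on measured rooms, to reduce the training length, and to track signatures that change with temperature.
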